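\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Mod}{\mathbf{Mod}_{\mathfrak{B}}(B)}
\newcommand{\Loc}{\mathbf{Mod}^{loc}_{\mathfrak{B}}(B)}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bb}{\mathsf{b}}

\title{Braiding Local Modules by Hurwitz Moves}
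\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet and Xu have shown that the local modules over a braided algebra in a braided monoidal 2-category form a braided monoidal 2-category, as soon as relative tensor products exist and are preserved by the monoidal product. We give a short direct proof. A bilinear map between local modules has two monodromies, whose product is the holonomy of its target, and the braiding is the Hurwitz move on this pair. Every computation takes place in an ordinary 1-category. The same formulas show that the local modules over an \'etale algebra in a braided multifusion 2-category form a braided multifusion 2-category.
\end{abstract}

\section*{Introduction}

Modules over a commutative algebra $B$ in a braided monoidal 1-category can be tensored over $B$. The braiding passes to this tensor product for the local modules, that is, those whose action is unchanged by the double braiding. This observation of Pareigis \cite{Par} has become a standard source of braided fusion 1-categories \cite{KO}.

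One categorical level higher, locality is an additional structure, called a holonomy. In $\mathbf{2Vect}$, one obtains the braided module 1-categories of \cite{Enr,Bro}, for which Davydov and Nikshych constructed a braided monoidal structure by comparison with a Drinfeld center \cite{DN}. The definition in an arbitrary braided monoidal 2-category comes from the study of (3+1)d topological phases \cite{ZLZHKT}, and the general theory is due to D\'ecoppet and Xu \cite{DX}.

The construction of \cite{DX} goes through bimodules. It takes as input the monoidal 2-category of bimodules \cite{D8} and two monoidal induction 2-functors into it \cite{DY}. The braiding is built by string diagrams once for each induction, and the two results are then compared. For the coherence of the braiding, it appeals to a parallel argument in \cite{DY}.

\subsection*{Results}

Our main purpose is to give a simpler proof of theorem 2.2.3 of \cite{DX}.

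\begin{namedthm*}{Theorem \ref{thm:braided}}
Let $B$ be a braided algebra in a braided monoidal 2-category $\fB$. Assume that relative tensor products over $B$ exist and are preserved by the monoidal product. Then $\Loc$ is a braided monoidal 2-category, with product $\Box_B$, unit $B$, and braiding induced by that of $\fB$.
\end{namedthm*}

A bilinear map $f$ comes with isomorphisms $s_1:f(mx,n)\to f(m,n)x$ and $s_2:f(m,nx)\to f(m,n)x$. They carry the holonomies of the two arguments to automorphisms $H_1$ and $H_2$ of $f(m,n)x$, and we call $f$ local if $H_1H_2$ is the holonomy of its target. The relative tensor product represents local bilinear maps. The braiding is the substitution
$$(s_1,s_2)\longmapsto (s_2,\,H_2^{-1}s_1),\qquad\text{so that}\qquad (H_1,H_2)\longmapsto (H_2,\,H_2^{-1}H_1H_2).$$
This Hurwitz move preserves the product $H_1H_2$, hence locality. The existence of the two hexagon modifications comes down to the identity $(H_1H_2)^{-1}=H_2^{-1}H_1^{-1}$, and all of the axioms are inherited from $\fB$. The proof uses neither induction 2-functors nor a previously constructed monoidal structure. Its only input is coherence, chiefly Gurski's theorem \cite{Gur}, which allows us to compute with elements.

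The same formulas give the second main result of \cite{DX}, its theorem 2.3.4. Here we rely on the same facts about ordinary modules over separable algebras as \cite{DX} does. However, a few lines replace both the eleven diagrams used there to split condensation monads and the appendix on the dual 2-functor.

\begin{namedthm*}{Theorem \ref{thm:fusion}}
If $\fB$ is a braided multifusion 2-category and $B$ is \'etale, then $\Loc$ is a braided multifusion 2-category.
\end{namedthm*}

Several of the ideas have earlier sources. Deriving a monoidal structure from multilinear maps is classical \cite{Her}. In fact, D\'ecoppet and Xu report that a result similar to theirs was obtained independently by means of multi-2-categories. This is the reference [Pom] of \cite{DX}, which we have not been able to consult, and we claim no novelty for that general strategy. The move above is Artin's action of braids on a free group \cite{Art}. Houston developed a language of components for pseudomonoids \cite{Hou}, leaving the braided case aside, and Verdon proved a coherence theorem for braided pseudomonoids \cite{Ver}. Letting morphisms lie over braids imitates Lurie's treatment of $E_2$-monoidal $\infty$-categories, in which $E_2$-modules play the role of local modules \cite{Lur}. No result from these works is used below.

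\section{Preliminaries}

\subsection{Braided Monoidal 2-Categories}

We fix a braided monoidal 2-category $\fB$ in the sense of \cite{SP}, with product $\Box$, unit $I$, braiding $b$, and invertible modifications
$$R:b_{X,Y\Box Z}\Rightarrow (1\Box b)\circ(b\Box 1),\qquad S:b_{X\Box Y,Z}\Rightarrow (b\Box 1)\circ(1\Box b).$$
By \cite{Gur}, we may take $\fB$ to be semi-strict, so that the associators, the unitors, $b_{I,X}$, and $b_{X,I}$ are identities. We also need theorem 25 and corollary 26 of \cite{Gur}, in the following form.

\begin{Theorem}[Gurski]\label{thm:gurski}
In the free braided monoidal bicategory on a set, every 1-morphism is an equivalence and every 2-morphism is invertible. Two parallel 1-morphisms are isomorphic if and only if they have the same underlying braid, and the isomorphism is then unique.
\end{Theorem}

Let $\mathfrak{F}$ be the free braided monoidal bicategory on the objects of $\fB$, and let $|-|:\mathfrak{F}\to\fB$ be evaluation. We refer to the 1-morphisms of $\mathfrak{F}$ as braids. On three strands, we write $\bb_1=b\Box 1$ and $\bb_2=1\Box b$.

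\subsection{Calculus of Elements}

Every object $X$ of $\fB$ has a 1-category $\underline{X}$ of \emph{elements}. An element is an object $w$ of $\mathfrak{F}$ together with a 1-morphism $u:|w|\to X$. A morphism $u\to u'$ is a braid $\gamma:w\to w'$ together with a 2-morphism $u\Rightarrow u'\circ|\gamma|$. Two such pairs are identified if they correspond under the unique isomorphism $\gamma\cong\gamma'$. We say that the morphism \emph{lies over} $\gamma$.

A 1-morphism $f:X_1\Box\cdots\Box X_k\to Y$ defines a functor
$$f(u_1,\dots,u_k):=f\circ(u_1\Box\cdots\Box u_k),$$
and a 2-morphism defines a natural transformation lying over trivial braids. The interchangers identify the functor of a composite with the composite of the functors, and we suppress this identification. The 2-naturality of $b$ gives $f\circ b\circ(u\Box v)\cong f\circ(v\Box u)\circ b$, that is, a natural isomorphism
$$\kappa:(f\circ b)(u,v)\to f(v,u)$$
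over $b$. Composing these, we get for every braid $\gamma$ a natural isomorphism $\kappa_\gamma$ from $f\circ\gamma$ to $f$ with permuted arguments. Since $b$ is 2-natural and $R$ and $S$ are modifications, the naturality 2-isomorphisms of $b$, as well as $R$ and $S$, become identities once their sources and targets are identified by means of $\kappa$. In short, $X\mapsto\underline{X}$ is a lax braided monoidal 2-functor $\fB\to\mathbf{Cat}$.

A \emph{term} is a composite of functors as above, applied to distinct variables. It comes from a 1-morphism whose source is the product of the objects of the variables, in the order in which they are written. Let $f$ and $g$ be terms in the same variables, and let $\gamma$ be a braid from the order of $f$ to that of $g$. An \emph{arrow} $f\to g$ over $\gamma$ is a natural transformation of the form $\kappa_\gamma\circ\alpha$, where $\alpha:f\Rightarrow g\circ\gamma$ is a 2-morphism of $\fB$.

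\begin{Lemma}\label{lem:elements}
The 2-morphism $\alpha$ is determined by the arrow, and is invertible if and only if the arrow is. Arrows are closed under composition, inversion, application of a 1-morphism, and substitution of a term for a variable. Under these operations, the braids are respectively composed, inverted, extended by trivial strands, and cabled.
\end{Lemma}
\begin{proof}
The component of the arrow at the elements $\Id_{X_i}$ is the pair $(\gamma,\alpha)$, and $\gamma$ has no non-trivial automorphism by theorem \ref{thm:gurski}. For the closure properties, use naturality to move every occurrence of $\kappa$ to the end of the composite.
\end{proof}

We may therefore define a 2-morphism of $\fB$ by a formula in variables, provided that the formula lies over the required braid. Likewise, equations between 2-morphisms may be checked on elements.

\subsection{Algebras and Modules}

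Lemma \ref{lem:elements} turns the definitions recalled in section 1 of \cite{DX} into familiar ones. A braided algebra is an object $B$ with a product $xy$, a unit $1$, associativity and unit arrows over trivial braids, and an arrow $\sigma:xy\to yx$ over $b$, which together make $\underline{B}$ a braided monoidal 1-category. We fix such a $B$, and call its elements \emph{scalars}.

Similarly, a right $B$-module is an object $M$ with an action $mx$ and arrows over trivial braids making $\underline{M}$ a right $\underline{B}$-module 1-category. A module 1-morphism is a 1-morphism $f$ with an arrow $s:f(mx)\to f(m)x$ over the trivial braid making it a module functor. A module 2-morphism is a 2-morphism commuting with $s$. These form a 2-category $\Mod$. By Mac Lane's theorem, we suppress the associativity and unit arrows.

Composites of arrows are written as words, read from right to left. No computation involves more than two scalars at a time, except in the standard constructions of a left and a right action below. The letter $\sigma^{\pm1}$ exchanges two adjacent scalars. If an arrow depends on one scalar, a superscript $(2)$ denotes its value at the product $xy$.

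\subsection{Relative Tensor Product}\label{sub:tensor}

A right module $N$ is also a left module, with action the composite of $b$ and the right action. Thus $x\cdot n$ is identified with $nx$ by $\kappa$, and the associativity constraint is $\sigma$. Accordingly, a \emph{balancing} of a term $f(\dots,m,n,\dots)$ is an invertible arrow
$$\tau:f(\dots,mx,n,\dots)\to f(\dots,m,nx,\dots)$$
over the crossing $b$ of $x$ and $n$, which is the identity for $x=1$ and satisfies
\begin{equation}\label{eqn:balancing}
\tau\tau=\sigma\tau^{(2)}:\ f(\dots,mxy,n,\dots)\to f(\dots,m,nyx,\dots).
\end{equation}

From now on, we assume that relative tensor products over $B$ exist and are preserved by $\Box$. This provides a balanced 1-morphism $t:M\Box N\to M\Box_BN$, which we write as $[m,n]$, with the following property. For all objects $X$, $Y$, $Z$, composition with $X\Box t\Box Y$ is an equivalence from $\Hom_{\fB}(X\Box(M\Box_BN)\Box Y,Z)$ to the 1-category of balanced 1-morphisms $X\Box M\Box N\Box Y\to Z$ and 2-morphisms commuting with $\tau$.

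Consider an arrow between two terms containing $[m,n]$, over a braid in which $m$ and $n$ form a cable. As $\kappa$ is natural, such an arrow \emph{descends} to $M\Box_BN$ if and only if it commutes with $\tau$, and it does so uniquely. In particular, equations between arrows can be tested on $[m,n]$.

\section{Local Modules and Their Tensor Products}

\subsection{Definition}

In the formulas below, an undecorated $h$ acts on the first scalar. For example, on $mxy$ it stands for $h_{m,x}y$, and on $myx$ for $h_{m,y}x$.

\begin{Definition}
A \emph{local module} is a right $B$-module $M$ with a \emph{holonomy}, that is, an invertible arrow $h_{m,x}:mx\to mx$ over the full twist $b_{B,M}\circ b_{M,B}$ such that $h_{m,1}=\id$ and, on $mxy$,
\begin{align}
h_{mx,y}&=\sigma h\sigma,\tag{H1}\\
h^{(2)}&=\sigma^{-1}h\sigma h.\tag{H2}
\end{align}
A module 1-morphism $f:M\to N$ between local modules is \emph{local} if $s\circ f(h^M)=h^N\circ s$. Local modules, local 1-morphisms, and module 2-morphisms form the 2-category $\Loc$.
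\end{Definition}

By lemma \ref{lem:elements}, these are definitions 2.1.1 to 2.1.3 of \cite{DX}. Indeed, on elements, their axioms are those displayed in definition 3.1.1 of \cite{DX}, namely the unit axiom, (H1), and $h^{(2)}\sigma^2=h_{mx,y}h$. Given (H1), the last one is equivalent to (H2), since $h^{(2)}$ commutes with $\sigma$ by naturality. Our $\sigma$ and $h$ are inverse to the 2-morphisms called $\beta$ and $h$ in \cite{DX}, and inverting both leaves the axioms unchanged.

The module $B$ is local, with holonomy $\sigma^2$. In this case, the axioms are identities between braids in $\underline{B}$.

\subsection{Multilinear Maps}

\begin{Definition}
Let $M_1,\dots,M_k$ and $L$ be right modules, with $k\geq0$, and let $f:M_1\Box\cdots\Box M_k\to L$ be a 1-morphism. A \emph{leg} of $f$ at $m_i$ is an invertible arrow
$$s_i:f(\dots,m_ix,\dots)\to f(\dots,m_i,\dots)x$$
over the braid $b$ taking $x$ past $m_{i+1},\dots,m_k$. We call $f$ \emph{multilinear} if it is equipped with a leg at each variable, such that
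\begin{align}
&s_i=\id\ \text{ for }x=1,\quad\text{and}\quad s_i^{(2)}=s_is_i,\tag{M1}\\
&s_js_i=\sigma s_is_j\quad\text{on } f(\dots,m_ix,\dots,m_jy,\dots),\ \text{ for }i<j.\tag{M2}
\end{align}
If $M_i$ is local, the $i$-th \emph{monodromy} is the automorphism $H_i:=s_ih^{M_i}s_i^{-1}$ of $f(\dots)x$. If all the modules are local, we call $f$ \emph{local} when
\begin{equation}
h^L=H_1H_2\cdots H_k.\tag{M3}
\end{equation}
Multilinear maps, and 2-morphisms commuting with the legs, form a 1-category $\Mult(M_1,\dots,M_k;L)$. The local ones form the full sub-1-category $\Mult^{loc}(M_1,\dots,M_k;L)$.
\end{Definition}

In a word, a leg places the scalar it extracts immediately to the right of $f$, and $H_i$ acts on the scalar immediately to the right of $f$. For instance, in (M2), $s_is_j$ ends at $f(\dots)xy$ and $s_js_i$ ends at $f(\dots)yx$.

For $k=1$, we recover module 1-morphisms and local 1-morphisms. For $k=0$, the unit $1$ of $B$ is a local map.

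Multilinear maps can be substituted into one another, the legs of $f(\dots,g(\dots),\dots)$ at the variables of $g$ being the composites $s^fs^g$. Axiom (M1) is clear. For two variables of $g$, (M2) follows from (M2) for $g$ and (M1) for $f$. For any other pair, it follows from (M2) for $f$. If $g$ is local, then the monodromy of $f$ at the argument $g(\dots)$ is the ordered product of the monodromies at the variables of $g$. Hence substitution preserves locality. It is associative, unital, and compatible with 2-morphisms.

The following rules will be used in every computation.

\begin{Lemma}\label{lem:rules}
Let $f$ be multilinear, with $M_i$ local. As arrows $f(\dots,m_jx,\dots)y\to f(\dots)xy$, we have
\begin{equation}\label{eqn:rules}
s_jH_i=\begin{cases}\sigma^{-1}H_i\sigma\, s_j&\text{if }j<i,\\ \sigma H_i\sigma\, s_j&\text{if }j=i,\\ \sigma H_i\sigma^{-1} s_j&\text{if }j>i.\end{cases}
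\end{equation}
Moreover, $H_i^{(2)}=\sigma^{-1}H_i\sigma H_i$. This formula and the case $j=i$ only require (M1) for $s_i$, and the other two cases only require (M2).
\end{Lemma}
\begin{proof}
The case $j=i$ and the formula for $H_i^{(2)}$ are (H1) and (H2), conjugated by $s_is_i=s_i^{(2)}$. For $j\neq i$, (M2) reads $s_js_i=\sigma^{\epsilon}s_is_j$, where $\epsilon$ is the sign of $j-i$. By naturality, $s_j$ commutes with $h=h^{M_i}$. Therefore
$$s_jH_is_i=s_js_ih=\sigma^\epsilon s_ihs_j=\sigma^\epsilon H_is_is_j=\sigma^\epsilon H_i\sigma^{-\epsilon}s_js_i.\qedhere$$
\end{proof}

For a bilinear map with local arguments, $H_2$ is natural in the first argument, so it commutes with the holonomy acting there. Conjugating by $s_1$, we find that
\begin{equation}\label{eqn:commute}
H_1\ \text{ commutes with }\ \sigma^{-1}H_2\sigma.
\end{equation}

\begin{Proposition}\label{prop:represent}
Let $M$ and $N$ be right modules. Then $M\otimes N:=M\Box_BN$ is a right module, $t$ is bilinear, and substitution of $t$ is an equivalence
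$$\Mult(\dots,M\otimes N,\dots;L)\simeq\Mult(\dots,M,N,\dots;L).$$
If $M$ and $N$ are local, then $M\otimes N$ has a holonomy for which $t$ is local, and the equivalence restricts to local maps.
\end{Proposition}
\begin{proof}
We first compare legs with balancings. Let $f$ be a term with adjacent variables $m$ and $n$, and let $s_N$ be a leg at $n$ satisfying (M1). Any leg at $m$ can be written uniquely as $s_M=s_N\tau$. Axiom (M2) for this pair reads $s_Ns_N\tau=\sigma s_N\tau s_N$. As $\sigma$ commutes with $s_Ns_N=s_N^{(2)}$, it is equivalent to
\begin{equation}\label{eqn:legbalanced}
\tau s_N=s_N\sigma^{-1}\tau:\ f(\dots,mx,ny,\dots)\to f(\dots,m,nx,\dots)y.
\end{equation}
When this holds, $s_Ms_M=s_Ns_N\sigma^{-1}\tau\tau$, whereas $s_M^{(2)}=s_Ns_N\tau^{(2)}$. By \eqref{eqn:balancing}, $s_M$ then satisfies (M1) if and only if $\tau$ is a balancing.

Next, we define the action. The hexagon for $\sigma_{xx',y}$ shows that $\sigma^{-1}\tau:[mx,ny]\to[m,nxy]$ is a balancing of the term $[m,ny]$. We thus obtain an action on $M\otimes N$ and a leg $s_N:[m,ny]\to[m,n]y$ satisfying \eqref{eqn:legbalanced}. The associativity and unit arrows of $N$ commute with these balancings, by the hexagon for $\sigma_{x,yz}$ and by $\sigma_{x,1}=\id$. They descend, making $M\otimes N$ a module for which $s_N$ satisfies (M1). By the first paragraph, $t$ is bilinear.

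Now let $f(\dots,m,n,\dots)$ be multilinear. It is balanced by $\tau=s_N^{-1}s_M$, so it factors as $\widetilde f(\dots,[m,n],\dots)$. The leg $s_N$ descends by \eqref{eqn:legbalanced}. Any other leg $s_j$ satisfies (M2) with $s_M$ and with $s_N$ for the same power of $\sigma$, so it commutes with $\tau$ and descends. Axioms (M1) and (M2) for $\widetilde f$ can be tested on $[m,n]$, where they are axioms for $f$. Furthermore, a 2-morphism commutes with $s_M$ and $s_N$ if and only if it commutes with $\tau$ and $s_N$. This proves the equivalence.

Finally, suppose that $M$ and $N$ are local, and let $s_1,s_2$ and $H_1,H_2$ be the legs and monodromies of $t$. The arrow $K:=H_1H_2$ lies over $\bb_2\bb_1^2\bb_2^{-1}\cdot\bb_2^2=\bb_2\bb_1^2\bb_2$, which is the full twist of $x$ with the cable $[m,n]$. By \eqref{eqn:rules},
\begin{align*}
s_1K&=(\sigma H_1\sigma)(\sigma^{-1}H_2\sigma)s_1=\sigma K\sigma s_1,\\
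s_2K&=(\sigma H_1\sigma^{-1})(\sigma H_2\sigma)s_2=\sigma K\sigma s_2.
\end{align*}
So $K$ commutes with $\tau=s_2^{-1}s_1$ and descends, and the descended arrow satisfies (H1). It is the identity for $x=1$, and it satisfies (H2) because, by \eqref{eqn:commute},
$$K^{(2)}=\sigma^{-1}H_1\sigma\, H_1\,(\sigma^{-1}H_2\sigma)\,H_2=\sigma^{-1}K\sigma K.$$
With this holonomy, $t$ is local. Testing (M3) on $[m,n]$ shows that $\widetilde f$ is local if and only if $f$ is.
\end{proof}

\subsection{The Braiding}

\begin{Lemma}\label{lem:hurwitz}
Let $f:M\Box N\to L$ be a local bilinear map. Identify $(f\circ b_{N,M})(n,m)$ with $f(m,n)$ by $\kappa$. Then $f\circ b_{N,M}$ is a local bilinear map with legs
$$s_1':=s_2\ \text{ at }n,\qquad s_2':=H_2^{-1}s_1\ \text{ at }m.$$
This defines an equivalence $\Mult^{loc}(M,N;L)\simeq\Mult^{loc}(N,M;L)$, compatible with local 1-morphisms out of $L$.
\end{Lemma}
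\begin{proof}
Taking $\kappa$ into account, $s_1'$ lies over $\bb_1^{-1}\cdot\bb_1\bb_2=\bb_2$, and $s'_2$ lies over $\bb_1^{-1}\cdot\bb_2^{-2}\cdot\bb_2\cdot\bb_2\bb_1=1$. So both are legs.

The substitution $(s_1,s_2)\mapsto(s_1',s_2')$ is invertible. We show that the axioms for the two pairs are equivalent. Axiom (M1) for $s_1'$ is (M1) for $s_2$. Assuming it, lemma \ref{lem:rules} gives
$$s_2's_1'=H_2^{-1}s_1s_2,\qquad \sigma s_1's_2'=\sigma(\sigma H_2\sigma)^{-1}s_2s_1=H_2^{-1}\sigma^{-1}s_2s_1,$$
so the two instances of (M2) are equivalent. Assuming these as well, we have
$$s_2's_2'=H_2^{-1}(\sigma^{-1}H_2\sigma)^{-1}s_1s_1=(H_2^{(2)})^{-1}s_1s_1,$$
so (M1) for $s_2'$ is equivalent to (M1) for $s_1$. Lastly, the new monodromies are $H_2$ and $H_2^{-1}H_1H_2$, whose product is $H_1H_2$. Thus the two instances of (M3) are equivalent.

A 2-morphism commuting with $s_2$ commutes with $H_2$, so it commutes with $s_1$ if and only if it commutes with $s'_2$. As $b_{N,M}$ is an equivalence, we obtain an equivalence of 1-categories. Composing with a local 1-morphism $u$ out of $L$ replaces $s_i$ by $s^us_i$ and $H_2$ by its conjugate under $s^u$, hence $s_i'$ by $s^us'_i$.
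\end{proof}

\begin{Corollary}\label{cor:equivalences}
There is an equivalence of local modules $c:N\otimes M\to M\otimes N$ with $c\circ t\cong t\circ b$ as bilinear maps. The local 1-morphisms $[1,-]:N\to B\otimes N$ and $[-,1]:N\to N\otimes B$ are equivalences.
\end{Corollary}
\begin{proof}
The first claim follows from lemma \ref{lem:hurwitz}, proposition \ref{prop:represent}, and the Yoneda lemma. Restriction to $x=1$ is an equivalence from balanced 1-morphisms $f(x,n)$ to 1-morphisms out of $N$, with inverse $g\mapsto g(x\cdot n)$. So $[1,-]$ is an equivalence in $\fB$, and then in $\Loc$ by transport of structure. The same holds for $[-,1]\cong c\circ[1,-]$.
\end{proof}

\begin{Theorem}\label{thm:braided}
Let $B$ be a braided algebra in a braided monoidal 2-category $\fB$. Assume that relative tensor products over $B$ exist and are preserved by the monoidal product. Then $\Loc$ is a braided monoidal 2-category, with product $\Box_B$, unit $B$, and braiding induced by that of $\fB$.
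\end{Theorem}
\begin{proof}
Let $w$ be a bracketed $\otimes$-product of local modules $M_1,\dots,M_k$, with $k\geq 1$, and of at most one copy of the unit. These are the only products that occur in the axioms of a braided monoidal 2-category. Substituting copies of $t$ and $1$ into one another gives a local multilinear map $t_w:M_1\Box\cdots\Box M_k\to w$. By proposition \ref{prop:represent} and corollary \ref{cor:equivalences}, composition with $t_w$ is an equivalence
\begin{equation}\label{eqn:universal}
\Hom_B^{loc}(w,L)\simeq\Mult^{loc}(M_1,\dots,M_k;L).
\end{equation}

\emph{Lifts.} Let $g$ be a 1-morphism of $\fB$ from the source of $t_w$ to the source of $t_{w'}$. A \emph{lift} of $g$ is a local 1-morphism $\widetilde g:w\to w'$ with a 2-isomorphism $\xi:\widetilde g\circ t_w\cong t_{w'}\circ g$. A lift transports legs to $t_{w'}\circ g$. By \eqref{eqn:universal}, every local multilinear structure on $t_{w'}\circ g$ arises in this way. Given lifts of $g$ and $g'$, a lift of $\theta:g\Rightarrow g'$ is a module 2-morphism $\widetilde\theta$ such that $\widetilde\theta\circ t_w$ corresponds to $t_{w'}\circ\theta$ under $\xi$ and $\xi'$. By \eqref{eqn:universal} again, we have:
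\begin{itemize}
\item[(L)] $\theta$ has at most one lift, and it has one if and only if $t_{w'}\circ\theta$ commutes with the transported legs.
\end{itemize}
Composites of lifts are lifts of the composites, for both 1-morphisms and 2-morphisms.

\emph{The 1-morphisms.} For local 1-morphisms $f$ and $f'$, let $f\otimes f'$ be the lift of $f\Box f'$ given by the bilinear map $[f(m),f'(n)]$. The associator, the unitors, and their pseudo-inverses are the lifts of identity 1-morphisms given by the multilinear maps $t_{w'}$ themselves. The braiding is the lift $c$ of $b$. Pasting the 2-isomorphisms $\xi$ makes any $\otimes$-product of lifts a lift of the $\Box$-product. Likewise, a structural 1-morphism evaluated at products is a lift of the corresponding 1-morphism of $\fB$. For $c$, this uses the naturality of $b$ with respect to the $t_w$.

\emph{The 2-morphisms.} We define each remaining piece of data as the lift of the corresponding 2-morphism of $\fB$. We have to check the condition in (L).

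The data that do not involve $c$ are $\otimes$ on 2-morphisms, its compositors and unitors, the naturality 2-isomorphisms and adjunction data of the associator and unitors, the pentagonator, and the 2-unitors. For these, the condition holds because substitution is associative, unital, and compatible with 2-morphisms.

The naturality 2-isomorphisms of $b$, and $R$ and $S$, become identities under $\kappa$. So, for these, we only have to see that the legs on the two sides are equal. For the naturality of $c$ with respect to $f$ and $f'$, the legs on both sides are $s_2s^f$ and $H_2^{-1}s_1s^{f'}$. Indeed, as $f$ is local, the monodromy at its variable is $H_2$.

For $R$ and $S$, let $F$ be a local multilinear map out of the letters of $w'$, which we view as a local 1-morphism out of $w'$. Precompose it with a braiding $c:U\otimes V\to V\otimes U$ between two subproducts, tensored with identities. By lemma \ref{lem:hurwitz} and the locality of $t_U$, the effect on legs is as follows. Each leg at a letter of $V$ is multiplied on the left by $H_U^{-1}$, where $H_U$ is the ordered product of the monodromies of $F$ at the letters of $U$. The other legs do not change. Associators change no leg.

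In the case of $R$, the map $F$ is defined on $N\Box P\Box M$. Braiding $M$ past $N\otimes P$, or past $N$ and $P$ separately, gives the same legs
$$(s_M,\ H_M^{-1}s_N,\ H_M^{-1}s_P).$$
In the case of $S$, the map $F$ is defined on $P\Box M\Box N$. Braiding $M\otimes N$ past $P$, or $M$ and $N$ separately, gives the same legs
$$(s_M,\ s_N,\ (H_MH_N)^{-1}s_P)=(s_M,\ s_N,\ H_N^{-1}H_M^{-1}s_P).$$
So all the lifts exist. They are invertible whenever the 2-morphisms that they lift are.

\emph{The axioms.} Every axiom, including the functoriality of $\otimes$ and the naturality and modification conditions, equates two pastings of the 2-morphisms just defined. A $\otimes$-product of lifts of 2-morphisms is a lift of their $\Box$-product. A structural 2-morphism evaluated at products, or at lifts, is a lift of the corresponding 2-morphism of $\fB$, because the latter is natural with respect to the $t_w$ and the $\xi$. Hence the two sides of the axiom are lifts of the two sides of the same axiom in $\fB$. They are equal by the uniqueness in (L). Finally, $c$ is an equivalence on every pair of objects, so it extends to an adjoint 2-natural equivalence.
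\end{proof}

\subsection{The Multifusion Case}

Let $\Bbbk$ be an algebraically closed field of characteristic zero. A $\Bbbk$-linear 2-category is \emph{finite semisimple} if its Hom-categories are finite semisimple, its 1-morphisms have adjoints, it has direct sums, its condensation monads split, and it has finitely many simple objects up to equivalence. It is \emph{multifusion} if it is also monoidal with duals; see \cite{DR,DY}.

Let $\fB$ be a braided multifusion 2-category, and let $B$ be \'etale, that is, braided and separable. We use three known facts, none of which concerns local modules.
\begin{enumerate}
\item Relative tensor products over $B$ exist and are preserved by $\Box$ \cite{D8}.
\item The 2-category $\Mod$ is multifusion, with product $\Box_B$ and constraints induced by its universal property \cite{DY}.
\item The 2-category of $B$-$B$-bimodules is finite semisimple (theorem 3.1.6 of \cite{D7} and corollary 2.2.3 of \cite{D5}).
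\end{enumerate}

\begin{Proposition}\label{prop:semisimple}
The 2-category $\Loc$ is finite semisimple.
\end{Proposition}
\begin{proof}
For a module 1-morphism $f:M\to N$ between local modules, consider the automorphism $d_f:=s^{-1}(h^N)^{-1}s\,f(h^M)$ of $f(mx)$. It is natural with respect to module 2-morphisms, and is the identity exactly when $f$ is local. If $g$ is local, then $d_{gf}=g(d_f)$.

By naturality, local 1-morphisms are closed under direct sums and summands, so the Hom-categories are finite semisimple. Direct sums of local modules are local, componentwise. If $f$ is local and $f^*$ is its right adjoint in $\Mod$, with counit $\varepsilon$, then naturality gives $\varepsilon\circ f(d_{f^*})=\varepsilon$. Thus $d_{f^*}=\id$. Left adjoints are treated in the same way, using the unit.

Take a condensation monad on a local module $M$, and split it in $\Mod$. We get $f:M\to N$ and $g:N\to M$ with $gf$ local, and $\gamma:\Id_N\Rightarrow fg$ and $\phi:fg\Rightarrow\Id_N$ with $\phi\gamma=\id$. In particular, $g$ is faithful and conservative on elements. Let $k$ be the automorphism of $g(nx)$ obtained by transporting $h^M$, and set
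$$h^N:=\phi\circ f(k)\circ\gamma.$$
As $gf$ is local, $gf(k)$ is the transport of $h^M$ to $gfg(nx)$. As $g\gamma$ is a module 2-morphism, $gf(k)\circ g\gamma=g\gamma\circ k$. Hence $g(h^N)=k$. So $h^N$ is invertible, and it satisfies the holonomy axioms, since $g$ sends them to those of $h^M$. Now $g$ is local by construction, and $f$ is local because $g(d_f)=d_{gf}=\id$. The monad therefore splits in $\Loc$.

For finiteness, we follow \cite{DX}. A simple local module is simple as a module, so it suffices to show that a simple module $M$ has finitely many holonomies. Fix one, $h$, and for any holonomy $h'$ put $d:=h'h^{-1}$, which lies over the trivial braid. By (H1), $d_{mx,y}=\sigma d\sigma^{-1}$, and this commutes with $h'$ by naturality. By (H2), we then have
$$d^{(2)}=\sigma^{-1}h'(\sigma d\sigma^{-1})h^{-1}\sigma=d\,\sigma^{-1}d\sigma.$$
View $M$ as a bimodule, with the left action of section \ref{sub:tensor} and middle constraint $\sigma$. The two identities say that $\Id_M$, with left module structure $d$ and trivial right module structure, is a bimodule 1-morphism. Any 2-morphism between two of these is a module endomorphism of $\Id_M$, so it belongs to $\Bbbk$. Thus they are simple, and pairwise non-isomorphic for distinct $h'$. By fact 3, there are finitely many.
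\end{proof}

\begin{Proposition}\label{prop:duals}
Every object of $\Loc$ has duals.
\end{Proposition}
\begin{proof}
In a braided monoidal 2-category, a dual on one side is also a dual on the other. Let $M$ be local, and choose a dual in $\Mod$, with $e:M\otimes M^\sharp\to B$ and $i:B\to M^\sharp\otimes M$. We will give $M^\sharp$ a holonomy for which $e$ and $i$ are local.

For a module $L$, let $E_L:M\Box(M^\sharp\otimes L)\to L$ be the bilinear map induced by $e$. By duality, it yields an equivalence $\Hom_B(P,M^\sharp\otimes L)\simeq\Mult(M,P;L)$ for every module $P$. Take $P=X\Box B$ free. On the left, we get $\Hom_\fB(X,M^\sharp\otimes L)$. On the right, (M1) and (M2) show that a 2-morphism amounts to its restriction to $M\Box X$, subject only to commuting with $s_1$. Therefore:
\begin{itemize}
\item[(D)] Arrows $u\to v$ over $\gamma$ between terms with values in $M^\sharp\otimes L$ correspond bijectively to arrows $E_L(m,u)\to E_L(m,v)$ over $1\Box\gamma$ that commute with $s_1$.
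\end{itemize}

Consider the bilinear map $\langle m,p\rangle:=e([m,p])$, which is the case $L=B$. Let $K$ be the holonomy of $B$ on $\langle m,p\rangle x$, and \emph{define} $H_2:=H_1^{-1}K$. This arrow lies over $\bb_2^2$. By (H1), we have $s_jK=\sigma K\sigma s_j$ for $j=1,2$, so \eqref{eqn:rules} for $H_1$ gives
$$s_1H_2=\sigma^{-1}H_2\sigma s_1,\qquad s_2H_2=\sigma H_2\sigma s_2.$$
By the first identity and (M2), $s_2^{-1}H_2s_2$ commutes with $s_1$. By (D), it equals $\langle m,h^\sharp\rangle$ for a unique invertible arrow $h^\sharp:px\to px$ over the full twist, and $h^\sharp_{p,1}=\id$. The second identity is (H1) for $h^\sharp$. The first one also yields \eqref{eqn:commute}, as before, so that
$$H_2^{(2)}=(\sigma^{-1}H_1\sigma H_1)^{-1}\sigma^{-1}K\sigma K=H_1^{-1}(\sigma^{-1}H_2\sigma)H_1H_2=\sigma^{-1}H_2\sigma H_2.$$
This is (H2). So $h^\sharp$ is a holonomy, and $e$ is local by construction.

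It follows that $E_M$ is local. One of the snake isomorphisms identifies the module 1-morphism $E_M(-,i(1))$ with $\Id_M$. Hence the first monodromy of $E_M$ at $(m,i(1))$ is $h^M$, and (M3) forces the second to be the identity. By (D), $h_{i(1),x}=\id$. By (H1), the holonomy on $i(y)x\cong i(1)yx$ is then $\sigma^2$, which says that $i$ is local. The snake isomorphisms are module 2-morphisms, so they belong to $\Loc$.
\end{proof}

Fact 1 allows us to apply theorem \ref{thm:braided}, whose monoidal product is bilinear on 2-morphisms by construction. Together with propositions \ref{prop:semisimple} and \ref{prop:duals}, this proves the following.

\begin{Theorem}\label{thm:fusion}
If $\fB$ is a braided multifusion 2-category and $B$ is \'etale, then $\Loc$ is a braided multifusion 2-category.
\end{Theorem}

\begin{thebibliography}{ZLZHKT}

\bibitem[Art]{Art} E.~Artin, \emph{Theory of braids}, Ann. of Math. 48 (1947).

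\bibitem[Bro]{Bro} A.~Brochier, \emph{Cyclotomic associators and finite type invariants for tangles in the solid torus}, Algebr. Geom. Topol. 13 (2013).

\bibitem[DN]{DN} A.~Davydov and D.~Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. 27 (2021). arXiv:2006.08022.

\bibitem[D\'ec1]{D5} T.~D.~D\'ecoppet, \emph{Compact semisimple 2-categories}, Trans. Amer. Math. Soc. 376 (2023). arXiv:2111.09080.

\bibitem[D\'ec2]{D7} T.~D.~D\'ecoppet, \emph{Rigid and separable algebras in fusion 2-categories}, Adv. Math. 419 (2023). arXiv:2205.06453.

\bibitem[D\'ec3]{D8} T.~D.~D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, Higher Structures 7 (2023), 234--292.

\bibitem[DX]{DX} T.~D.~D\'ecoppet and H.~Xu, \emph{Local modules in braided monoidal 2-categories}, arXiv:2307.02843. Numbering refers to the version of July 2023.

\bibitem[DY]{DY} T.~D.~D\'ecoppet and M.~Yu, \emph{Gauging noninvertible defects: a 2-categorical perspective}, Lett. Math. Phys. 113 (2023). arXiv:2211.08436.

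\bibitem[DR]{DR} C.~L.~Douglas and D.~J.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[Enr]{Enr} B.~Enriquez, \emph{Quasi-reflection algebras and cyclotomic associators}, Selecta Math. 13 (2007).

\bibitem[Gur]{Gur} N.~Gurski, \emph{Loop spaces, and coherence for monoidal and braided monoidal bicategories}, Adv. Math. 226 (2011). Numbering refers to arXiv:1102.0981.

\bibitem[Her]{Her} C.~Hermida, \emph{Representable multicategories}, Adv. Math. 151 (2000).

\bibitem[Hou]{Hou} R.~Houston, \emph{Linear logic without units}, PhD thesis, arXiv:1305.2231.

\bibitem[KO]{KO} A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002).

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Par]{Par} B.~Pareigis, \emph{On braiding and dyslexia}, J. Algebra 171 (1995).

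\bibitem[SP]{SP} C.~J.~Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, PhD thesis, arXiv:1112.1000.

\bibitem[Ver]{Ver} D.~Verdon, \emph{Coherence for braided and symmetric pseudomonoids}, arXiv:1705.09354.

\bibitem[ZLZHKT]{ZLZHKT} J.~Zhao, J.-Q.~Lou, Z.-H.~Zhang, L.-Y.~Hung, L.~Kong, and Y.~Tian, \emph{String condensations in 3+1D and Lagrangian algebras}, arXiv:2208.07865.

\end{thebibliography}

\end{document}
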